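\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Optimal concentration compactness]{Optimal rate and exact constant in the concentration compactness principle in critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an $N$ point Moser-Trudinger inequality for $W^{s,n/s}$ on a closed manifold and characterize all admissible weights. It gives the optimal rate at which $e^{nu}$ concentrates at finitely many points. In $W^{1,n}$ we also compute, up to $o(1)$, the least energy needed to concentrate at given points with given masses. As an application, we find the exact additive constant at large energy in Hang's extension of Aubin's inequality, for every dimension and every order of moments.
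\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\geq2$, be a smooth closed connected Riemannian manifold with distance $d$ and volume measure $\mu$. We write $\overline u$ for the mean of $u$, and $\omega=|\mathbb S^{n-1}|$. By Moser \cite{M} and Fontana \cite{F},
\begin{equation}\label{MT}
\int_Me^{a_n|u|^{\frac n{n-1}}}d\mu\leq C\quad\text{if }\overline u=0,\ \|\nabla u\|_{L^n}\leq1,
\end{equation}
where $a_n=n\omega^{\frac1{n-1}}$. Put
\[
L(u)=\log\int_Me^{nu}d\mu,\qquad\nu_u=e^{nu-L(u)}\mu,\qquad\alpha_n=\Big(\frac{n-1}n\Big)^{n-1}\frac1\omega.
\]
A consequence of \eqref{MT} is $L(u)\leq\alpha_n\|\nabla u\|_{L^n}^n+C$ for $\overline u=0$.

Refining work of Lions \cite{Ln} and Chang and Hang \cite{CH}, Hang \cite[Theorem 2.1]{H} considered sequences with $\overline{u_i}=0$ and $L(u_i)\geq\alpha\|\nabla u_i\|_{L^n}^n\to\infty$. He showed that a limit of $\nu_{u_i}$ is carried by points that each absorb a fraction at least $\alpha/\alpha_n$ of the energy. Thus it has at most $N-1$ atoms when $\alpha>\alpha_n/N$. From this count he deduced the following extension of Aubin's inequality \cite{A}. If $M=\mathbb S^n$, $\overline u=0$ and the moments of $e^{nu}$ vanish up to order $m$, then
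\begin{equation}\label{Hang}
L(u)\leq\Big(\frac{\alpha_n}{N_m}+\varepsilon\Big)\|\nabla u\|_{L^n}^n+C_\varepsilon
\end{equation}
\cite[Theorem 3.1]{H}. Here $N_m$ is the least number of nodes of a positive cubature formula of degree $m$. He also proved the analogues in $W^{s,n/s}$.

For $n=2$ and $m=1$, Ni and Zhu \cite{NZ} had removed $\varepsilon$ from \eqref{Hang} by a blow-up analysis, and Gui and Moradifam \cite{GM} had found the best additive constant. The latter result has been extended to Beckner's conformally invariant energy in \cite{GLWY}. For general $m$, the strongest results we know are those of Zhou and Zou \cite[Theorems 1.4 and 1.7]{ZZ}. They remove $\varepsilon$ in the Hilbert space case $s=n/2$, and obtain $C_\varepsilon=O(\varepsilon^{-s/(n-s)})$ in the other cases.

Our purpose is to replace the count of atoms by optimal estimates. We describe them for $W^{1,n}$, with $q=\frac n{n-1}$. Let
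\[
\delta_k(\nu)=\min_{y_1,\dots,y_k\in M}\int_M\min_jd(x,y_j)\,d\nu(x)
\]
be the Kantorovich-Rubinstein distance from $\nu$ to the probability measures carried by at most $k$ points. Theorem \ref{rate} says that for $N\geq2$ and every $u$ of mean zero,
\begin{equation}\label{intro1}
NL(u)+n(N^q-N)\log\delta_{N-1}(\nu_u)\leq\alpha_n\|\nabla u\|_{L^n}^n+C,
\end{equation}
and that both coefficients on the left are optimal. It comes from an $N$ point form of \eqref{MT},
\begin{equation}\label{intro2}
\int_{M^N}e^{a_n(|u(x_1)|+\cdots+|u(x_N)|)^q}K(x)\,d\mu^N\leq C,
\end{equation}
which holds if and only if $K$ is bounded by a multiple of an explicit weight (Theorem \ref{multi}). Both results are proved in $W^{s,n/s}$ for all integers $1\leq s<n$.

In $W^{1,n}$ we identify the constant term as well. If $\nu_{u_i}\to\sum_{j=1}^N\nu_j\delta_{x_j}$, Theorem \ref{exact} gives the largest possible limit of $NL(u_i)-\alpha_n\|\nabla u_i\|_{L^n}^n$. As a result, \eqref{Hang} becomes
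\begin{equation}\label{intro3}
L(u)\leq\frac{\alpha_n}{N_m}\|\nabla u\|_{L^n}^n+c_m+o(1)\quad\text{as }\|\nabla u\|_{L^n}\to\infty
\end{equation}
(Theorem \ref{aubin}). It suffices that the moments of $\nu_u$ tend to zero, and under that hypothesis $c_m$ is optimal for all $m$ and $n$. For $m\leq3$ it is optimal for exactly vanishing moments too, and $c_1$ is an explicit integral. We do not determine the best additive constant over all energies; see Section \ref{further}.

Improved inequalities for spread out mass go back to \cite{A,CL}, and the spaces of $k$ point measures play a central role in \cite{DM}. Scale invariant improvements on surfaces appear in \cite{MR,BM}. Multi-particle inequalities of Onofri type on $\mathbb S^2$, with the determinantal weight $\prod_{i<j}|x_i-x_j|^2$, are due to Fang \cite{Fa} and Berman \cite{B}. The level of one point concentration was computed in \cite{DJLW} on surfaces and in \cite{CLW} on Euclidean domains. Our proof of \eqref{intro2} combines a form of Wolff's inequality \cite{HW} that has the exact leading constant with an entropy estimate on random dyadic grids. Its last step follows the pattern of Adams' lemma \cite{Ad}. A different entropy approach to Moser's inequality is given in \cite{LS}.

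Section \ref{sec2} proves \eqref{intro1} and \eqref{intro2}, Section \ref{sec3} finds the constant term, and Section \ref{sec4} treats the sphere.

\section{Quantitative concentration compactness in critical dimension}\label{sec2}

Fix integers $1\leq s<n$ and $N\geq1$. Let $\nabla^s=\Delta^{s/2}$ for even $s$ and $\nabla^s=\nabla\Delta^{(s-1)/2}$ for odd $s$. Set
\[
p=\frac ns,\qquad q=\frac n{n-s},\qquad\beta=q-1,\qquad
\gamma=\frac{\Gamma(\frac n2-\lfloor\frac s2\rfloor)}{\pi^{n/2}2^s\Gamma(\lceil\frac s2\rceil)},
\]
\[
a=\frac n{\omega\gamma^q},\qquad\alpha=s\Big(\frac\omega q\Big)^{p-1}\gamma^p,\qquad E(u)=\alpha\|\nabla^su\|_{L^p}^p.
\]
These $a$ and $\alpha$ are the constants $a_{s,n}$ and $\alpha_{s,n}$ of \cite{H}. They equal $a_n$ and $\alpha_n$ when $s=1$. Young's inequality reads
\begin{equation}\label{Young}
nxy\leq\alpha x^p+ay^q\qquad(x,y\geq0).
\end{equation}
In this section $C$, $c>0$ and $O(1)$ depend only on $(M,g)$, $s$ and $N$, and $D$ is the diameter of $M$.

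We use the Green's function estimate for powers of $\Delta$ (see \cite{F}). There is $A>0$ such that, with $\kappa(r)=r^{-n/q}(1+Ar^{1/2})$, every $u\in W^{s,p}(M)$ of mean zero satisfies
\begin{equation}\label{Green}
|u(x)|\leq\gamma\int_M\kappa(d(x,y))|\nabla^su(y)|\,d\mu(y)\quad\text{a.e.}
\end{equation}

Embed $M$ smoothly in some $\mathbb R^{n'}$; the Euclidean distance is then comparable to $d$. For a shift $\vartheta\in[0,1)^{n'}$, the \emph{cubes of generation} $l\geq0$ are the sets $\vartheta+2^{-l}(v+[0,1)^{n'})$, $v\in\mathbb Z^{n'}$, which meet $M$. Such a cube meets $M$ in a set of diameter at most $C2^{-l}$ and volume at most $C2^{-nl}$. For a function $F$ of the cube, put
\[
\langle F(Q)\rangle=n\log2\int_{[0,1)^{n'}}\sum_QF(Q)\,d\vartheta,
\]
where the sum runs over all generations. If $\lambda$ is a measure with bounded density, then $\langle\lambda(Q)^q\rangle$ is finite.

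\begin{lemma}\label{wolff}
Let $\lambda$ be a measure on $M$ with bounded density and mass $\Lambda\leq2N$, and let $U(y)=\int\kappa(d(y,z))\,d\lambda(z)$. Then
\[
a\gamma^q\int_MU^qd\mu\leq\langle\lambda(Q)^q\rangle+C.
\]
\end{lemma}

\begin{proof}
Fix $x\in M$ and let $m(r)=\lambda(B_r(x))$, a continuous function. We first show
\begin{equation}\label{pointwise}
\frac1\omega\int_M\kappa(d(x,y))U(y)^\beta d\mu(y)\leq\int_0^Dm(r)^\beta\frac{dr}r+C.
\end{equation}
Write $r=d(x,y)$ and $t=d(x,z)$, and define
\[
\psi(y,z)=\Big(\frac{\kappa(d(y,z))}{\kappa(r)}-1_{\{t<r\}}\Big)_+,\quad
e(y)=\int\psi(y,z)\,d\lambda(z),\quad d\tau=\frac{\kappa(r)^q}\omega d\mu(y).
\]
Then $U\leq\kappa(r)(m(r)+e)$. By polar coordinates, the image of $\tau$ under $r$ is at most $(1+Cr^{1/2})dr/r$. So \eqref{pointwise} follows once we know
\begin{equation}\label{error}
\int\big[(m+e)^\beta-m^\beta\big]d\tau\leq C.
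\end{equation}
We have $\psi\leq C(r/d(y,z))^{n/q}$ everywhere, and $\psi\leq Ct/r$ if $r\geq2t$. Integrating separately over $r\leq t/2$, $t/2<r<2t$ and $r\geq2t$, we get
\begin{equation}\label{psi}
\sup_z\int\psi(y,z)^bd\tau(y)\leq C_b\qquad(1\leq b<q).
\end{equation}
If $\beta\geq1$, the integrand in \eqref{error} is at most $C(e+e^\beta)$, and \eqref{psi} with Minkowski's inequality gives \eqref{error}.

Let $\beta<1$. Choose $D=r_0>r_1>\cdots$ with $m(r_j)=m_j:=2^{-j}\Lambda$. For $j\geq1$ let $e_j$ be the contribution to $e$ of $\{r_j\leq t<r_{j-1}\}$, a set of mass $m_j$. Then $\int e_jd\tau\leq Cm_j$. By concavity,
\[
(m+e)^\beta-m^\beta\leq\sum_{j\geq1}\big[(m+e_j)^\beta-m^\beta\big].
\]
The $j$th term is at most $m_j^{\beta-1}e_j$ where $r\geq r_j$, and at most $e_j^\beta$ elsewhere. On $r\leq r_j/2$ we have $e_j\leq Cm_j(r/r_j)^{n/q}$. The region $r_j/2<r<r_j$ has bounded $\tau$ measure, and there we use H\"older's inequality. Hence the $j$th term has integral at most $Cm_j^\beta$. Summing gives \eqref{error}.

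Now let $Q_l(x)$ be the cube of generation $l$ containing $x$. The shifts for which $B_r(x)\not\subset Q_l(x)$ have measure at most $C2^lr$. So the mean number of $l$ with $B_r(x)\subset Q_l(x)$ is at least $\log_2(D/r)-C$. If $r(h)$ is the least radius with $m(r)=h$, it follows that
\[
\int_0^Dm^\beta\frac{dr}r=\int_0^\Lambda\log\frac D{r(h)}\,d(h^\beta)
\leq\log2\int\sum_l\lambda(Q_l(x))^\beta d\vartheta+C.
\]
Insert this in \eqref{pointwise}, integrate against $d\lambda(x)$, and use $a\gamma^q=n/\omega$.
\end{proof}

For $x=(x_1,\dots,x_N)\in M^N$, let $k_j(r)=\#\{i:d(x_i,x_j)\leq r\}$ and define
\begin{equation}\label{weight}
V_N(x)=\exp\Big(-n\sum_{j=1}^N\int_0^D\big(k_j(r)^\beta-1\big)\frac{dr}r\Big)\in[0,1].
\end{equation}
For example, $V_1=1$ and $V_2=(d(x_1,x_2)/D)^{n(2^q-2)}$. If $n=2s$, then $V_N=\prod_{i<j}(d(x_i,x_j)/D)^{2n}$.

The next lemma bounds $\langle\lambda(Q)^q\rangle$ by an entropy, with a gain when the masses of the cubes are not integers. Put
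\[
\chi(t)=t^q\ \text{ for }0\leq t\leq\tfrac12,\qquad\chi(t)=\dist(t,\mathbb Z)\ \text{ for }t>\tfrac12.
\]

\begin{lemma}\label{entropy}
There is $\eta>0$ with the following property. If $P$ is a bounded probability density on $M^N$ and $\lambda=f\mu$ is the sum of its $N$ marginals, then
\[
\big\langle\lambda(Q)^q+\eta\chi(\lambda(Q))\big\rangle\leq\int_{M^N}P\log\frac P{V_N}\,d\mu^N+C.
\]
\end{lemma}

\begin{proof}
We prove the bound for each shift. Let $k_Q(x)=\#\{j:x_j\in Q\}$. The sum of $k_Q^q-k_Q$ over the cubes of generation $l$ is at most $\sum_j(k_j(C2^{-l})^\beta-1)$. Therefore
\[
-\log V_N\geq n\log2\sum_Q(k_Q^q-k_Q)-C.
\]
Let $\phi$ be the piecewise linear function that interpolates $t^q-t$ at the nonnegative integers. It is convex and vanishes on $[0,1]$. By strict convexity of $t^q$, there is $c_0>0$ with
\begin{equation}\label{chord}
t+\phi(t)\geq t^q+c_0\dist(t,\mathbb Z)\qquad(0\leq t\leq N).
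\end{equation}
The mean of $k_Q$ under $P$ is $\lambda(Q)$. Also, if $P_j$ are the marginal densities, then $\int P\log P\geq\sum_j\int P_j\log P_j\geq\int f\log(f/N)$. So Jensen's inequality gives
\begin{equation}\label{ent1}
\int P\log\frac P{V_N}\geq\int f\log f\,d\mu+n\log2\sum_Q\phi(\lambda(Q))-C.
\end{equation}

Fix $0<h<\frac12$ and call $Q$ \emph{heavy} if $\lambda(Q)>h$. There are finitely many heavy cubes, since $f$ is bounded. The maximal cubes $S$ that are not heavy partition $M$, and the generation of $S$ is the number of heavy cubes containing it. Jensen's inequality on each $S$ yields
\begin{equation}\label{ent2}
\int f\log f\,d\mu\geq n\log2\sum_{Q\text{ heavy}}\lambda(Q)+\sum_S\lambda(S)\log\lambda(S)-C.
\end{equation}

We estimate the last sum. The heavy cubes form a forest with at most $N/h$ leaves. Hence they can be partitioned into at most $N^2/h$ chains $R_1\supset\cdots\supset R_\ell$ of consecutive generations, such that along each chain the masses $t_i=\lambda(R_i)$ stay in one interval $(j,j+1]$, $j\in\mathbb Z$. For such a chain let $i_0$ be the number of $i$ with $t_i>j+\frac12$. If the parent of $S$ is $R_i$ with $i<\ell$, set $w(S)=|i-i_0|$. For all remaining $S$ set $w(S)=0$.

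For $i<\ell$, the cubes $S$ with parent $R_i$ have total mass at most $t_i-t_{i+1}$. Summation by parts gives
\[
\sum_{i<\ell}|i-i_0|(t_i-t_{i+1})=\sum_{i\leq i_0}(t_1-t_i)+\sum_{i>i_0}(t_i-t_\ell)\leq\sum_i\dist(t_i,\mathbb Z).
\]
The number of children of a cube and the number of cubes of generation zero are bounded. Thus, for any $\eta>0$,
\[
\sum_S\lambda(S)w(S)\leq\sum_{Q\text{ heavy}}\dist(\lambda(Q),\mathbb Z),\qquad\sum_Se^{-\eta w(S)}\leq\frac{C_\eta}h.
\]
By the second bound and concavity of the logarithm,
\[
\sum_S\lambda(S)\log\frac{e^{-\eta w(S)}}{\lambda(S)}\leq N\log\frac1h+C_\eta.
\]
As $n\log2>1$, these estimates turn \eqref{ent2} into
\[
\int f\log f\,d\mu\geq n\log2\sum_{\lambda(Q)>h}\big[\lambda(Q)-\eta\dist(\lambda(Q),\mathbb Z)\big]-N\log\frac1h-C_\eta.
\]
Average over $h\in(0,\frac12)$ with the probability measure $d((2h)^\beta)$ and insert the result in \eqref{ent1}. A cube of mass $t$ then contributes $n\log2$ times
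\[
\min(1,2t)^\beta\big[t-\eta\dist(t,\mathbb Z)\big]+\phi(t).
\]
Choose $\eta$ with $2^\beta(1-\eta)\geq1+\eta$ and $2\eta\leq c_0$. Then this is at least $t^q+\eta\chi(t)$, directly if $t\leq\frac12$ and by \eqref{chord} if $t>\frac12$.
\end{proof}

For the converse statements we need Moser's test functions. Fix $R_0>0$ below the injectivity radius. Fix a smooth $\theta$ with $0\leq\theta\leq1$, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. For $0<4\rho\leq R\leq R_0$, let
\[
\Phi_{z,\rho,R}(y)=\int_{d(z,y)}^\infty\theta(t/\rho)\theta(R/t)\frac{dt}t.
\]
This function vanishes outside $B_R(z)$, has mean $O(1)$, and on $B_\rho(z)$ is a constant $\log(R/\rho)+O(1)$. In $\mathbb R^n$ one has $|\nabla^s\log|y||=(\gamma\omega)^{-1}|y|^{-s}$, and in normal coordinates this holds up to a factor $1+O(|y|)$. Hence
\begin{equation}\label{test}
E(qk^\beta\Phi_{z,\rho,R})=sqk^q\log\frac R\rho+O(1)\qquad(1\leq k\leq N).
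\end{equation}
We will repeatedly use $nq-sq=n$.

\begin{theorem}\label{multi}
Let $K\geq0$ be measurable on $M^N$, and let $u$ range over the functions of mean zero in $W^{s,n/s}(M)$. The following are equivalent.
\begin{enumerate}
\item $\displaystyle\sup_{\|\nabla^su\|_{L^p}\leq1}\int_{M^N}e^{a(|u(x_1)|+\cdots+|u(x_N)|)^q}K\,d\mu^N<\infty$.
\item $\displaystyle\sup_u\,e^{-E(u)}\int_{M^N}e^{n(u(x_1)+\cdots+u(x_N))}K\,d\mu^N<\infty$.
\item $K/V_N$ is essentially bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
(3)$\Rightarrow$(1). Let $\|\nabla^su\|_{L^p}\leq1$. By \eqref{Green}, H\"older's inequality and Lemma \ref{wolff},
\begin{equation}\label{trace}
a\Big(\int|u|\,d\lambda\Big)^q\leq\langle\lambda(Q)^q\rangle+C
\end{equation}
for all $\lambda$ as in that lemma. For $T>0$, define $\Omega_T$ and $F(T)\in(-\infty,\infty]$ by
\[
\Omega_T=\Big\{x\in M^N:a\Big(\sum_j|u(x_j)|\Big)^q>T\Big\},\qquad\int_{\Omega_T}V_N\,d\mu^N=e^{-T-F(T)}.
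\]
By the layer cake formula, we have to bound $\int_0^\infty e^{-F}dT$. When $F(T)<\infty$, apply Lemma \ref{entropy} to $P=e^{T+F(T)}V_N1_{\Omega_T}$, and call the sum of the marginals $\lambda_T$. Since $\int|u|\,d\lambda_T\geq(T/a)^{1/q}$, we get
\begin{equation}\label{sandwich}
T-C\leq\langle\lambda_T(Q)^q\rangle\leq T+F(T)+C-\eta\langle\chi(\lambda_T(Q))\rangle.
\end{equation}
In particular $F\geq-C$. It now suffices to show that $\{F\leq b\}$ has Lebesgue measure at most $Cb$ for all $b\geq1$.

Let $T_1<T_2$ belong to this set. Put $\tau=(T_1/T_2)^{1/q}$, $\xi=\lambda_{T_1}(Q)$, $\zeta=\lambda_{T_2}(Q)$ and
\[
\Theta=2^{q-1}(\xi^q+\tau^q\zeta^q)-(\xi+\tau\zeta)^q\geq0.
\]
Inequality \eqref{trace} for $\lambda_{T_1}+\tau\lambda_{T_2}$ gives $\langle(\xi+\tau\zeta)^q\rangle\geq2^qT_1-C$. Together with \eqref{sandwich}, this implies
\begin{equation}\label{defect}
\langle\Theta+\chi(\xi)+\chi(\zeta)\rangle\leq Cb.
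\end{equation}
We have $\xi,\zeta\in[0,N]$, so by strict convexity $\Theta\geq c$ whenever $|\xi-\tau\zeta|\geq\frac14$.

Suppose $\tau\leq\frac1{4N}$. For each cube, either $\xi\leq\frac12$ and $\xi^q=\chi(\xi)$, or $\Theta\geq c$. So $\xi^q\leq C(\Theta+\chi(\xi))$, and \eqref{sandwich} and \eqref{defect} give $T_1\leq Cb$.

Suppose $\tau\geq1-\frac1{4N}$. We claim
\[
\zeta^q-\xi^q\leq C\big(\Theta+\chi(\xi)+\chi(\zeta)\big).
\]
This is clear if $\xi$ or $\zeta$ has distance at least $\frac14$ from $\mathbb Z$. If they lie within $\frac14$ of different integers, then $\Theta\geq c$. If both lie within $\frac14$ of $0$, then $\zeta^q=\chi(\zeta)$. If both lie within $\frac14$ of the same positive integer, then $|\zeta-\xi|\leq\chi(\xi)+\chi(\zeta)$. This proves the claim, and \eqref{sandwich} and \eqref{defect} now give $T_2-T_1\leq Cb$.

By the first case, any two points of $\{F\leq b\}\setminus[0,Cb]$ have ratio at most $(4N)^q$. This set is therefore covered by a bounded number of intervals $[T,(1-\frac1{4N})^{-q}T]$. By the second case, it meets each of them in a set of diameter at most $Cb$. This proves (1).

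(1)$\Rightarrow$(2) follows from \eqref{Young}.

(2)$\Rightarrow$(3). Fix $x\in M^N$ with distinct entries, let $d_{ij}=d(x_i,x_j)$, and let $\varepsilon>0$ be small. Remove from $(2\varepsilon,R_0)$ the intervals $[d_{ij}/4,2d_{ij}]$, and keep the components $(\rho,R)$ with $R\geq4\rho$. There are at most $N^2$ of these, and they cover $(\varepsilon,D)$ up to a set of bounded $dr/r$ measure.

For each such component, every $d_{ij}$ is at most $\rho/2$ or at least $4R$. So the points split into clusters, whose sizes $k$ satisfy $\sum k^q=\sum_jk_j(r)^\beta$ for $\rho<r<R$. Pick a point $z$ in each cluster and put
\[
u=\sum_{(\rho,R)}\ \sum_{\text{clusters}}qk^\beta\Phi_{z,\rho,R}.
\]
A lower component $(\rho',R')$ has $R'\leq\rho/8$, so all the annuli $B_R(z)\setminus B_\rho(z)$ are disjoint. Moreover $B_\varepsilon(x_j)\subset B_\rho(z)$ if $x_j$ is in the cluster of $z$. By \eqref{test}, for $y\in\prod_jB_\varepsilon(x_j)$,
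\begin{align*}
n\sum_j(u(y_j)-\overline u)-E(u)&=n\sum_j\int_\varepsilon^Dk_j(r)^\beta\frac{dr}r+O(1)\\
&=-\log\big(\varepsilon^{nN}V_N(x)\big)+O(1).
\end{align*}
Thus (2) bounds the mean of $K$ over $\prod_jB_\varepsilon(x_j)$ by a fixed multiple of $V_N(x)$. Taking $u=0$ in (2) shows that $K$ is integrable, and Lebesgue's differentiation theorem gives (3).
\end{proof}

\begin{theorem}\label{rate}
Let $N\geq2$. Every $u\in W^{s,n/s}(M)$ with $\overline u=0$ satisfies
\begin{equation}\label{main}
NL(u)+n(N^q-N)\log\delta_{N-1}(\nu_u)\leq E(u)+C.
\end{equation}
Conversely, for all small $r>0$ and all $t\geq\log4$, there is $u$ of mean zero with
\[
\log\delta_{N-1}(\nu_u)=\log r+O(1),\qquad L(u)=n(qN^\beta-1)\log\frac1r+sqt+O(1),
\]
for which the two sides of \eqref{main} differ by $O(1)$. In particular, the coefficient $N$ cannot be raised and the coefficient $n(N^q-N)$ cannot be lowered.
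\end{theorem}

\begin{proof}
For $1\leq k<N$ put $\theta_k=n((k+1)^q-k^q-1)$. We claim
\begin{equation}\label{add}
V_{k+1}(x_1,\dots,x_{k+1})\geq cV_k(x_1,\dots,x_k)\,h^{\theta_k},\qquad h=\min_{j\leq k}d(x_{k+1},x_j).
\end{equation}
Consider how adding $x_{k+1}$ changes $\sum_j(k_j(r)^\beta-1)$. For $r<h$ there is no change. If no mutual distance lies in $(r,2r]$, then $d\leq r$ is an equivalence relation on the $k+1$ points, and the sum equals $\sum(l^q-l)$ over the class sizes $l$. It therefore increases by at most $\theta_k/n$. The remaining $r$ have bounded $dr/r$ measure. This proves \eqref{add}.

We have $\theta_k\geq n(2^q-2)\geq n(q-1)>1$ and $\sum_{k<N}\theta_k=n(N^q-N)$. Integrate successively in $x_N,\dots,x_2$, using \eqref{add} and Jensen's inequality. This gives
\[
\int V_N\,d\nu_u^N\geq c\,\delta_{N-1}(\nu_u)^{n(N^q-N)}.
\]
By Theorem \ref{multi}, the left side is at most $Ce^{E(u)-NL(u)}$. This is \eqref{main}.

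For the converse, take $x_j$ at distance $4jr$ from a point $z$ along a geodesic, $1\leq j\leq N$. Let $\varepsilon=re^{-t}$ and
\[
v=qN^\beta\Phi_{z,8Nr,R_0}+q\sum_j\Phi_{x_j,\varepsilon,r},\qquad u=v-\overline v.
\]
By \eqref{test}, $E(u)=sq(N^q\log\frac1r+Nt)+O(1)$. On each $B_\varepsilon(x_j)$ we have $u=qN^\beta\log\frac1r+qt+O(1)$. Since $q>1$, integration in polar coordinates shows that each of these balls carries a fraction at least $c$ of $\int e^{nu}d\mu$. This gives the stated value of $L(u)$, and hence
\[
NL(u)-E(u)=n(N^q-N)\log\frac1r+O(1).
\]
Any $N-1$ points miss one of the balls $B_{2r}(x_j)$, so $\delta_{N-1}(\nu_u)\geq cr$. The bound $\delta_{N-1}(\nu_u)\leq Cr$ follows from \eqref{main}.
\end{proof}

\section{The exact energy of concentration at $N$ points}\label{sec3}

In this section $s=1$, so $q=\frac n{n-1}$ and $E(u)=\alpha_n\|\nabla u\|_{L^n}^n$. Put
\[
h_n=1+\frac12+\cdots+\frac1{n-1},\qquad b_n=h_n+\log\frac\omega n.
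\]
The Euclidean case of the following lemma is due to Carleson and Chang \cite{CC}.

\begin{lemma}\label{ball}
For small $r$ and $z\in W_0^{1,n}(B_r(x))$,
\[
\log\int_{B_r(x)}e^{nz}d\mu\leq E(z)+n\log r+b_n+Cr.
\]
\end{lemma}

\begin{proof}
We may assume that $z$ is nonnegative, Lipschitz and compactly supported. Druet \cite{D} proved that $\|f\|_{L^q}\leq a_n^{-1/q}\|\nabla f\|_{L^1}+B\|f\|_{L^1}$ on $M$ for some $B$. Hence a set of volume $V$ has perimeter at least $I(V)=(a_nV)^{1/q}(1-BV^{1/n})$.

Let $V_0=\mu(B_r(x))$ and let $z^*(V)$ be the decreasing rearrangement of $z$. The P\'olya-Szeg\H{o} inequality gives $\int|\nabla z|^nd\mu\geq\int_0^{V_0}|I(z^*)'|^ndV$. Set $t=a_n\int_V^{V_0}I^{-q}$ and $\varphi(t)=nz^*(V)$. Then $\varphi$ is bounded and nondecreasing, $\varphi(0)=0$, and $|dV/dt|\leq V\leq V_0e^{Cr-t}$. Thus
\[
E(z)\geq\frac1{nq^{n-1}}\int_0^\infty(\varphi')^ndt,\qquad\int_{B_r(x)}e^{nz}d\mu\leq V_0e^{Cr}Z(0),
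\]
where $Z(t)=\int_t^\infty e^{\varphi(\tau)-\varphi(t)-\tau+t}d\tau\geq1$. With $y=1-1/Z$ we have $-Z'/Z=\varphi'-y$, and therefore
\[
-\frac d{dt}\Big(\log Z-\sum_{k=1}^{n-1}\frac{y^k}k\Big)=y^{n-1}(\varphi'-y)\leq\frac{(\varphi')^n}{nq^{n-1}}.
\]
As $Z(\infty)=1$, integration gives $\log Z(0)\leq E(z)+h_n$.
\end{proof}

Fix distinct points $x_1,\dots,x_N$, on which constants may now depend, and write $d_j=d(x_j,\cdot)$. We define a renormalized energy in the manner of \cite{BBH}. For small $r$, let
\[
\mathcal W_r=nN\log r+\sup_w\Big(n\sum_{j=1}^Nw(x_j)-E(w)\Big),
\]
where $w\in W^{1,n}(M)$ has mean zero and is constant on each $B_r(x_j)$. This is finite by the Poincar\'e inequality. For $r'<r$, add $q\sum_j\log_+(r/\max(d_j,r'))$ to $w$. The energy increases by $Nq\log(r/r')+O(r^2)$ and the mean by $O(r^n)$. Hence $\mathcal W_{r'}\geq\mathcal W_r-Cr^2$, and
\[
\mathcal W(x_1,\dots,x_N)=\lim_{r\to0}\mathcal W_r
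\]
exists in $(-\infty,\infty]$.

\begin{theorem}\label{exact}
Let $\nu=\sum_{j=1}^N\nu_j\delta_{x_j}$ be a probability measure with distinct $x_j$ and all $\nu_j>0$. Then
\[
\mathcal C(\nu)=Nb_n+\mathcal W(x_1,\dots,x_N)-\sum_{j=1}^N\log\nu_j
\]
is finite. If $u_i\in W^{1,n}(M)$, $\overline{u_i}=0$ and $\nu_{u_i}\to\nu$ weakly, then
\begin{equation}\label{level}
\limsup_{i\to\infty}\big(NL(u_i)-\alpha_n\|\nabla u_i\|_{L^n}^n\big)\leq\mathcal C(\nu).
\end{equation}
For some such sequence the limit exists and equals $\mathcal C(\nu)$. This sequence can be taken invariant under any given finite group of isometries preserving $\nu$.
\end{theorem}

\begin{proof}
We first construct the sequence. Take $w$ within $r$ of the supremum defining $\mathcal W_r$. The functional is concave, so by averaging we may take $w$ invariant under the group. For large $t$ let $A_j=t\nu_je^{-nw(x_j)}$ and
\[
z_j=\log_+\frac{1+A_j}{1+A_j(d_j/r)^q},\qquad v=w+\sum_jz_j,\qquad u=v-\overline v.
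\]
For the Euclidean metric, direct integration gives
\begin{gather*}
\int_{B_r}e^{nz_j}=\frac\omega nr^n(1+A_j),\\
E(z_j)=\int_0^{A_j/(1+A_j)}\frac{y^{n-1}}{1-y}dy=\log A_j-h_n+o(1)\quad(t\to\infty).
\end{gather*}
On $M$ the first integral changes by a factor $1+o(1)$, because its mass concentrates at $x_j$. The second changes by $O(r^2)$, because $|\nabla z_j|\leq q/d_j$. Also $z_j\leq q\log_+(r/d_j)$, so $\overline v=O(r^n)$. Consequently $\nu_u\to\nu$ as $t\to\infty$, and
\[
NL(u)-E(u)=Nb_n+\mathcal W_r-\sum_j\log\nu_j+O(r)+o(1).
\]
By Theorem \ref{multi}, the left side is at most $C-\log\int V_Nd\nu_u^N$. This remains bounded as $\nu_u\to\nu$, so $\mathcal W$ is finite. A diagonal sequence with $r\to0$ has limit $\mathcal C(\nu)$.

Now we prove \eqref{level}. By approximation we may assume that the $u_i$ are smooth. Passing to a subsequence, we may also assume that $NL(u_i)-E(u_i)$ tends to its upper limit, and that this is not $-\infty$. Choose $r_i\to0$ with $\nu_{u_i}(B_{r_i}(x_j))\to\nu_j$, and put
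\[
I_{ij}=\int_{B_{r_i}(x_j)}e^{nu_i}d\mu,\qquad J_i=\sum_j\log I_{ij}-E(u_i).
\]
Then $J_i\geq-C$, and we must show $\lim J_i\leq Nb_n+\mathcal W$.

Let $P_i$ be the product of the densities $I_{ij}^{-1}e^{nu_i}1_{B_{r_i}(x_j)}$, and let $\lambda_i$ be the sum of its marginals. The Green's function $G$ of $-\Delta$ is smooth off the diagonal and satisfies
\[
\nabla_yG(z,y)=-\omega^{-1}d^{1-n}\big(\nabla_yd+O(d^{1/2})\big)\quad\text{as }d=d(z,y)\to0.
\]
Put $Y_i(y)=\int\nabla_yG(z,y)\,d\lambda_i(z)$. Then $\int u_id\lambda_i=\int\nabla u_i\cdot Y_i\,d\mu$. We may take $A$ in $\kappa$ so large that $|\nabla_yG|\leq\gamma\kappa(d)$. Since $V_N\geq c$ on the support of $P_i$, Lemmas \ref{wolff} and \ref{entropy} give
\[
a_n\int|Y_i|^qd\mu\leq\int P_i\log P_i+C=n\int\nabla u_i\cdot Y_i\,d\mu-\sum_j\log I_{ij}+C.
\]
That is,
\[
\int\big(\alpha_n|\nabla u_i|^n+a_n|Y_i|^q-n\nabla u_i\cdot Y_i\big)d\mu\leq C-J_i\leq C.
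\]
The function $\xi\mapsto\alpha_n|\xi|^n+a_n|Y|^q-n\xi\cdot Y$ has minimum zero, attained at $\Xi(Y)=q|\omega Y|^{q-2}\omega Y$. As $n\geq2$, it is at least $c|\xi-\Xi(Y)|^n$. Hence
\begin{equation}\label{close}
\|\nabla u_i-\Xi(Y_i)\|_{L^n}\leq C.
\end{equation}
Since $\|Y_i\|_{L^1}\leq C$ and $q\leq2$, it follows that $\|\nabla u_i\|_{L^1}\leq C$. Moreover $Y_i\to Y=\sum_j\nabla_yG(x_j,\cdot)$ locally uniformly away from the $x_j$, and $\Xi(Y)=-q\nabla\log d_j+o(1/d_j)$ near $x_j$.

Let $0<\varepsilon<1$. For $r=4^{-l}$, the annuli $\mathcal A_j=B_{2r}(x_j)\setminus B_{r/2}(x_j)$ with different large $l$ are disjoint. Apply the pigeonhole principle to \eqref{close} on more than $C\varepsilon^{-n}$ consecutive large values of $l$. We find one radius $r<\varepsilon$ and a subsequence along which $r_i<r/2$ and
\[
\|\nabla(u_i+q\log d_j)\|_{L^n(\mathcal A_j)}\leq\varepsilon\qquad(1\leq j\leq N).
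\]
In particular $\|\nabla u_i\|_{L^n(\mathcal A_j)}\leq C$. Let $f_j$ be $u_i+q\log d_j$ minus its mean on $\mathcal A_j$. Take a cutoff $\zeta_j$ supported in $\mathcal A_j$, equal to $1$ on $\partial B_r(x_j)$, with $|\nabla\zeta_j|\leq C/r$. By the Poincar\'e inequality on $\mathcal A_j$, we have $\|\nabla(\zeta_jf_j)\|_{L^n}\leq C\varepsilon$. So $v=u_i-\sum_j\zeta_jf_j$ satisfies
\[
E(v)\leq E(u_i)+C\varepsilon,\qquad|\overline v|\leq C\varepsilon,
\]
and $v$ is constant on each $\partial B_r(x_j)$.

Write $v=w+\sum_jz_j$, where $w$ is constant on each $B_r(x_j)$ and $z_j\in W_0^{1,n}(B_r(x_j))$. Then $E(v)=E(w)+\sum_jE(z_j)$. Also $\|z_j\|_{L^1}\leq Cr\|\nabla z_j\|_{L^1}\leq Cr$, so $|\overline w|\leq C\varepsilon$. Since $v=u_i$ on $B_{r_i}(x_j)$, Lemma \ref{ball} gives
\[
\log I_{ij}\leq nw(x_j)+E(z_j)+n\log r+b_n+Cr.
\]
Summing over $j$ and using $w-\overline w$ in the definition of $\mathcal W_r$, we obtain
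\[
J_i\leq Nb_n+\mathcal W_r+C\varepsilon\leq Nb_n+\mathcal W+C\varepsilon.
\]
As $C$ does not depend on $\varepsilon$, this proves \eqref{level}.
\end{proof}

\section{The constant in Aubin inequality with higher order moments on $\mathbb S^n$}\label{sec4}

Let $M=\mathbb S^n$ and $m\geq1$. Let $\mathring{\mathcal P}_m$ be the space of restrictions to $\mathbb S^n$ of polynomials of degree at most $m$ with mean zero. A \emph{cubature formula} of degree $m$ is a finitely supported probability measure that annihilates $\mathring{\mathcal P}_m$. It is \emph{minimal} if it has the least possible number $N_m$ of atoms. Define
\[
c_m=\frac1{N_m}\sup\{\mathcal C(\nu):\nu\text{ is a minimal cubature formula of degree }m\}.
\]

\begin{theorem}\label{aubin}
Let $n\geq2$ and $m\geq1$.
\begin{enumerate}
\item For each integer $1\leq s<n$, there are $\varepsilon_0>0$ and $C$ such that
\[
L(u)\leq\frac{\alpha_{s,n}}{N_m}\|\nabla^su\|_{L^{n/s}}^{n/s}+C
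\]
whenever $\overline u=0$ and $|\int f\,d\nu_u|\leq\varepsilon_0\|f\|_{L^\infty}$ for all $f\in\mathring{\mathcal P}_m$.
\item The number $c_m$ is finite. If $\overline{u_i}=0$, $\|\nabla u_i\|_{L^n}\to\infty$ and $\int f\,d\nu_{u_i}\to0$ for all $f\in\mathring{\mathcal P}_m$, then
\[
\limsup_{i\to\infty}\Big(L(u_i)-\frac{\alpha_n}{N_m}\|\nabla u_i\|_{L^n}^n\Big)\leq c_m.
\]
Equality holds for some such sequence. For $m\leq3$, it holds for one with $\int fe^{nu_i}d\mu=0$ for all $f\in\mathring{\mathcal P}_m$.
\item With $H(\theta)=\int_\theta^{\pi/2}\sin^{n-1}t\,dt\big/\int_0^{\pi/2}\sin^{n-1}t\,dt$,
\[
c_1=\sum_{k=1}^{n-1}\frac1k+\log\frac{2^{n+1}\omega}n-n\int_0^{\pi/2}\frac{1-H(\theta)^{\frac n{n-1}}}{\sin\theta}\,d\theta.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The function $\delta_{N_m-1}$ is weakly continuous, and it is positive on every probability measure that annihilates $\mathring{\mathcal P}_m$. By compactness, it has a positive lower bound on the measures in question if $\varepsilon_0$ is small. Apply Theorem \ref{rate} with $N=N_m$.

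(2) We may assume that the upper limit is a limit other than $-\infty$, and that $\nu_{u_i}\to\nu$. Then $L(u_i)\to\infty$, and so $(N_m+1)L(u_i)-E(u_i)\to\infty$. Theorem \ref{rate} with $N=N_m+1$ gives $\delta_{N_m}(\nu)=0$. Thus $\nu$ is a minimal cubature formula, and the bound follows from Theorem \ref{exact}.

Conversely, for each minimal $\nu$ the sequence constructed in Theorem \ref{exact} satisfies the hypotheses of (2). By (1), the numbers $\mathcal C(\nu)$ have a common upper bound. A diagonal argument gives equality.

For $m=1,2,3$, the minimal formulas are the uniform measures on an antipodal pair, a regular simplex and a cross-polytope respectively (see \cite[Lemma 2.2]{ZZ}). Take the sequence invariant under $\{\pm I\}$ in the first case, and under the symmetry group of the polytope in the other two. The last two groups act irreducibly, and the group of the cross-polytope contains $-I$. So in each case the group average of any $f\in\mathring{\mathcal P}_m$ is zero, and the moments vanish exactly.

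(3) We compute $\mathcal W$ at two antipodal points. By concavity we may average $w$ over the rotations about their axis. Let $w_\pm(\theta)$ be its profiles on the two hemispheres, where $\theta$ is the distance to the pole. Integration by parts gives
\begin{multline*}
n\big(w(x_1)+w(x_2)-2\overline w\big)-E(w)\\
=\sum_\pm\int_r^{\pi/2}\big(-nHw_\pm'-\alpha_n\omega|w_\pm'|^n\sin^{n-1}\theta\big)d\theta.
\end{multline*}
The derivatives $w_\pm'$ are unconstrained, and the maximum of the integrand is $nH^q/\sin\theta$. Since $\int_r^{\pi/2}d\theta/\sin\theta=\log(2/r)+o(1)$, we get
\[
\frac12\mathcal W=n\log2-n\int_0^{\pi/2}\frac{1-H^q}{\sin\theta}d\theta.
\]
Finally $c_1=b_n+\frac12\mathcal W+\log2$.
\end{proof}

For $n=2$, part (3) gives $c_1=\log(4\pi)-(1-\log2)$, in agreement with the blow-up bound of Ni and Zhu \cite{NZ}.

\section{Further discussions}\label{further}

Let $C_m^*$ be the supremum of $L(u)-\frac{\alpha_n}{N_m}\|\nabla u\|_{L^n}^n$ over all $u$ of mean zero such that $\nu_u$ annihilates $\mathring{\mathcal P}_m$. Theorem \ref{aubin} shows that $C_m^*$ is finite, and that $C_m^*\geq c_m$ for $m\leq3$.

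If $C_m^*>c_m$, the same theorem shows that maximizing sequences are bounded in $W^{1,n}$. By \eqref{MT}, $e^{nu_i}$ then converges in $L^1$ along a weakly convergent subsequence, so $C_m^*$ is attained. This is the case for $n=2$ and $m=1$, where $C_1^*=\log(4\pi)$ by \cite{GM}. For $n\geq3$ we have not been able to decide whether $C_1^*$ equals the explicit number $c_1$.

\end{document}
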